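\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}
\title[The minimizers of the Aviles Giga energy on a ball]
{The minimizers of the Aviles Giga energy on a ball via the curvature of level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Aviles Giga energy of a function $u$ on a Lipschitz domain $\Omega\subset\R^2$ is
$I_{\ep}(u)=\int_{\Omega}\ep^{-1}|1-|Du|^2|^2+\ep|D^2u|^2\,dx$. We minimize it over functions that vanish on $\partial\Omega$, with no condition on the trace of $Du$.

For $\Omega=B_1(0)$, Lorent proved that up to sign a minimizer satisfies
$\int|Du+\frac{x}{|x|}|^2dx\leq c\ep^{1/6}(\log\ep^{-1})^{13/6}$. We determine the minimizers exactly: for every $\ep>0$ the minimizer is unique up to sign and radial. The bound improves to $4\pi\ep^2$, and the order $\ep^2$ is optimal. We also show that for every $\ep$ the ball has the least minimal energy among all domains of the same area. The proof uses an explicit vector field built from the radial solution, together with the total curvature of the level sets of $u$.
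\end{abstract}
\maketitle

\section{Introduction}

For a bounded, connected Lipschitz domain $\Omega\subset\R^2$ and $\ep>0$ let
\begin{equation}\label{I}
I_{\ep}(u):=\int_{\Omega}\ep^{-1}\left|1-|Du|^2\right|^2+\ep\left|D^2u\right|^2dx,
\qquad u\in\AAA(\Omega):=W^{2,2}(\Omega)\cap W^{1,2}_0(\Omega),
\end{equation}
where $|D^2u|^2=\sum_{i,j}u_{ij}^2$. The space $\AAA(\Omega)$ is the one denoted by $W^{2,2}_0(\Omega)$ in \cite{lor12}. Its elements are continuous on $\overline\Omega$ and vanish on $\partial\Omega$, and their normal derivative is free.

This energy was introduced by Aviles, Giga \cite{ag} in connection with liquid crystals and by Ortiz, Gioia \cite{og} in connection with blisters. On a convex domain its minimizers are expected to approach, up to sign, the distance function from the boundary as $\ep\to0$. Much of the work on this question assumes the \emph{trace condition} $Du\cdot\eta=1$ on $\partial\Omega$, where $\eta$ is the inward unit normal. Under that condition Jin, Kohn \cite{jk} found the limiting minimal energy on an ellipse, using vector fields that are cubic in $Du$, and Marconi \cite{mar} proved that the minimizers on an ellipse converge to the distance function.

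The special role of the ball was found by Jabin, Otto, Perthame \cite{jop}: the energy can tend to zero only if $\Omega$ is a ball and the functions converge to $\pm\mathrm{dist}(\cdot,\partial\Omega)$. Lorent \cite{lor14} made this quantitative for convex domains under the trace condition. Lamy, Marconi \cite{lm} removed both assumptions and obtained the optimal exponent for the deviation of $\Omega$ from a ball. Their estimates concern the limit $\ep\to0$ and give no rate in $\ep$. For fixed $\ep$ and without the trace condition, the best description of the minimizers on a ball that we know of is the main theorem of \cite{lor12}.

\begin{theorem}[Lorent 2010]\label{T1}
If $\ep$ is small and $u$ minimizes $I_\ep$ over $\AAA(B_1(0))$, then for some $\xi\in\{1,-1\}$
\[
\int_{B_1(0)}\left|Du(x)+\xi\frac{x}{|x|}\right|^2dx\leq c\,\ep^{\frac16}(\log(\ep^{-1}))^{\frac{13}{6}}.
\]
\end{theorem}

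Our aim is to identify the minimizers and to find the true rate. By a \emph{profile of radius $R$} we mean a function $f\in C^2([0,R])$ such that
\begin{equation}\label{ode}
f''+\frac{f'}{r}-\frac{f}{r^2}+(1-f^2)f=0\quad\text{on }(0,R],
\end{equation}
\[
f(0)=0,\qquad f'>0\text{ on }[0,R),\qquad f'(R)=0.
\]
Let $j=1.8411\ldots$ be the first positive zero of the derivative of the Bessel function $J_1$. By Lemma \ref{Lfamily} below there is exactly one profile $f_R$ for each $R>j$ and none for $R\leq j$. As $R\to\infty$, $f_R$ converges to the familiar Ginzburg--Landau vortex profile $F$, which solves \eqref{ode} on $(0,\infty)$ with $F(0)=0$ and $F(\infty)=1$. Set $\ep_*:=\sqrt2/j$ and define $u_\ep\in\AAA(B_1(0))$ by
\[
u_\ep(x):=\int_{|x|}^1f_{\sqrt2/\ep}\Big(\frac{\sqrt2\,t}{\ep}\Big)dt\quad\text{if }\ep<\ep_*,
\qquad u_\ep:=0\quad\text{if }\ep\geq\ep_*.
\]
The main result is the following.

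\begin{theorem}\label{T2}
For every $\ep>0$ the minimizers of $I_\ep$ over $\AAA(B_1(0))$ are exactly $u_\ep$ and $-u_\ep$. For $0<|x|<1$ we have
\begin{equation}\label{pointwise}
\left|Du_\ep(x)+\frac{x}{|x|}\right|\leq\min\left\{1,\frac{2\ep^2}{|x|^2}\right\}.
\end{equation}
In particular every minimizer $u=\xi u_\ep$, $\xi\in\{1,-1\}$, satisfies
\begin{equation}\label{rate}
\int_{B_1(0)}\left|Du(x)+\xi\frac{x}{|x|}\right|^2dx\leq4\pi\ep^2.
\end{equation}
The order $\ep^2$ is optimal, since
\begin{equation}\label{limit}
\lim_{\ep\to0}\ep^{-2}\int_{B_1(0)}\left|Du_\ep(x)+\frac{x}{|x|}\right|^2dx=\pi\int_0^\infty(1-F(r))^2\,r\,dr>0.
\end{equation}
\end{theorem}

The only feature of the domain that enters our lower bound is its area. So we also obtain an isoperimetric inequality, which is a counterpart at fixed $\ep$ of the theorem of Jabin, Otto, Perthame.

\begin{theorem}\label{T3}
Let $\Omega\subset\R^2$ be a bounded, connected Lipschitz domain with $|\Omega|=\pi$, and let $\ep>0$. Then
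\[
I_\ep(u)\geq I_\ep(u_\ep)\quad\text{for every }u\in\AAA(\Omega),
\]
where the right hand side is computed on $B_1(0)$. If $\ep<\ep_*$, equality holds if and only if $\Omega=B_1(x_0)$ and $u=\pm u_\ep(\cdot-x_0)$ for some $x_0\in\R^2$.
\end{theorem}

Here $\Omega$ need not be convex or simply connected, and other values of the area follow by scaling. Applying Theorem \ref{T3} to $tu$ with $\ep=\ep_*$, letting $t\to0$ and rescaling gives the linear inequality
\[
|\Omega|\int_\Omega|D^2u|^2dx\geq\pi j^2\int_\Omega|Du|^2dx\qquad\text{for }u\in\AAA(\Omega),
\]
with equality for $u=J_0(j|x|)-J_0(j)$ on $B_1(0)$.

When the trace condition is imposed, radial symmetry on a ball is already known. Ignat, Nahon, Nguyen \cite{inn} proved it for gradient fields in dimension at least four. Very recently Chen, Liu, Wei, Yang \cite{clwy} proved that for every $\ep$ the radial vortex minimizes the Ginzburg--Landau energy on the disc among \emph{all} vector fields equal to $x$ on the boundary, and Ignat, Nguyen \cite{in} extended this to every dimension. Since the vortex is a gradient, this settles the Aviles Giga problem on the ball with the trace condition.

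Theorem \ref{T2} cannot be obtained in the same way, because it becomes false if $Du$ is replaced by an arbitrary vector field normal to the boundary. Indeed $m(x)=(1+x_1^2-x_2^2,\,2x_1x_2)$ is normal to $\partial B_1(0)$, and $\int|Dm|^2=3\int|m|^2$ with $3<j^2$. So for $\ep$ near $\ep_*$ a small multiple of $m$ has less energy than $Du_\ep$. Our proof uses the scalar function $u$ throughout. Unlike \cite{clwy}, \cite{in}, it does not rely on the minimality of the entire vortex.

Several of the ingredients have a history. Bounding $I_\ep$ from below by the divergence of a cubic vector field is the idea of \cite{jk}. Our field is different and depends on $u$ as well as on $Du$. Estimating the Hessian by the total curvature of level curves, as in Lemma \ref{Lcurv}, appears in Polterovich, Sodin \cite{ps} and Blaier \cite{bla}. The shooting method for \eqref{ode} is classical \cite{hh}, and estimates on $rF'/F$ similar to those of Lemma \ref{Lprofile} are in Section 3 of \cite{in}. Calibrations have also been used recently for the linear buckling problem of a clamped plate; see Dai, Sun, Zhang \cite{dsz} and the work of Tang, Zhang cited there. The main new ingredient here is the pointwise inequality of Lemma \ref{Lpoint}, applied with a profile that is chosen according to $\max|u|$ rather than according to the domain.

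We do not treat the clamped condition $Du\cdot\eta=0$. The method also gives no description of the minimizers on convex domains other than the ball.

\section{Proof sketch}

This section only explains the strategy, and the proofs are in Section \ref{S3}. After rescaling, the energy is
\begin{equation}\label{E}
E(v;\Omega):=\int_\Omega|D^2v|^2+W(|Dv|^2)\,dx,\qquad W(y):=\tfrac12(1-y)^2.
\end{equation}

Suppose for now that $v$ is smooth and positive in $\Omega$, and that its only critical point is a maximum of height $M$. Let $s=M-v$, and let $X$ and $Y$ be the second derivatives of $s$ in the directions normal and tangent to its level curves. The curvature of a level curve is $Y/|Ds|$, and its integral along the curve is $2\pi$. By the co-area formula, for any weight $g$
\begin{equation}\label{sk1}
\int_\Omega g(s)\,Y\,dx=2\pi\int_0^Mg(t)\,dt.
\end{equation}
So this integral depends on $v$ only through $M$. We also have
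\begin{equation}\label{sk2}
\int_\Omega\divv\left[\left(a_1(s)+a_2(s)|Ds|^2\right)Ds\right]dx=0\qquad\text{if }a_1(M)=a_2(M)=0.
\end{equation}

Now take a radial solution $U(x)=\int_{|x|}^Rf$ of the same height $M$. Its radius $R$ need not be related to $\Omega$. Let $\lambda$ be the mean value of $W(|DU|^2)$ on $B_R(0)$. We look for $g$, $a_1$, $a_2$ such that the integrands of \eqref{sk1} and \eqref{sk2} add up to at most $|D^2v|^2+W(|Dv|^2)-\lambda$, with equality when $v=U$. The requirement of equality determines all three functions. Once the squares in $X$ and $Y$ are completed, what is left is a multiple of $(|Dv|^2-f^2)^2$, and ODE estimates show that the multiple is positive. Integration gives
\[
E(v;\Omega)\geq\int_{B_R(0)}|D^2U|^2dx+\lambda|\Omega|.
\]
The right hand side is exactly the energy of $U$ after it is dilated to a ball of area $|\Omega|$. Thus $v$ has a radial competitor whose energy is no larger.

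For general $v$ we use $s=M-|v|$ with $M=\max|v|$. The sets $\{s<t\}$ may now have holes, and then \eqref{sk1} fails. It survives as an inequality if $g\geq0$ and $Y$ is replaced by its positive part $Y_+$. So we prove the pointwise inequality with $Y_+$ in place of $Y$, and this needs a quantitative lower bound on the multiple above (Lemma \ref{Lk}). Finally, $a_2$ may be as large as $1/s$ near the maximum, which we handle by a cut-off. No regularity of minimizers is needed.

\section{The E.L. equation and its calibration}\label{S3}

Equation \eqref{ode} is the E.L. equation of \eqref{E} for radial functions with $Dv=-f(|x|)\frac{x}{|x|}$, and $f'(R)=0$ is the natural boundary condition. Given a profile $f$ of radius $R$ we write
\[
\alpha:=f',\qquad\beta:=\frac fr,\qquad\sigma:=1-\frac\alpha\beta,\qquad U(x):=\int_{|x|}^Rf(r)\,dr,
\]
and we call $U(0)=\int_0^Rf$ the \emph{height} of $f$. Then $U\in\AAA(B_R(0))$ and $|D^2U|^2=\alpha^2+\beta^2$. From \eqref{ode},
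\begin{equation}\label{ab}
r\beta'=\alpha-\beta=-\sigma\beta,\qquad\alpha'=\frac{\beta-\alpha}{r}-(1-f^2)f,
\end{equation}
\begin{equation}\label{riccati}
r\sigma'=r^2(1-f^2)-2\sigma+\sigma^2.
\end{equation}
Also $(r^3\beta')'=-r^3(1-f^2)\beta$, so that
\begin{equation}\label{intform}
r^2\beta\sigma=-r^3\beta'=\int_0^rt^3\left(1-f(t)^2\right)\beta(t)\,dt.
\end{equation}

\begin{lemma}\label{Lprofile}
Let $f$ be a profile of radius $R$. Then $f''(R)<0$, $\beta$ is decreasing, $\sigma$ is nondecreasing, and $\sigma/r^2\to\frac14$ as $r\to0$. On $(0,R]$ we have $0<f<1$, $0<\sigma\leq1$,
\begin{equation}\label{N}
2\sigma-\sigma^2\leq r^2(1-f^2)\leq4\sigma
\end{equation}
and
\begin{equation}\label{r2}
r^2\geq4\sigma-\tfrac23\sigma^2.
\end{equation}
\end{lemma}

\begin{proof}
Clearly $f>0$ and $\sigma\leq1$ on $(0,R]$, and $f''(R)\leq0$. If $f''(R)=0$, then differentiating \eqref{ode} gives $f'''(R)=-2f(R)/R^3<0$. This makes $f'$ negative just to the left of $R$, which is impossible. So $f''(R)<0$, and \eqref{ode} gives
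\begin{equation}\label{atR}
R^2(1-f(R)^2)>1.
\end{equation}
Hence $f<1$ on $[0,R]$. By \eqref{intform}, $\sigma>0$, $\beta$ is decreasing and $\sigma/r^2\to\frac14$. Since $(1-f^2)\beta$ is decreasing, \eqref{intform} also gives $r^2\beta\sigma\geq\frac14r^4(1-f^2)\beta$, which is the upper bound in \eqref{N}.

\step{Step 1.} We show that $\omega:=r\sigma'\geq0$. By \eqref{riccati} this is the lower bound in \eqref{N}.

\step{Proof of Step 1.} By \eqref{riccati} we have $\omega/r^2\to\frac12$ as $r\to0$, and $\omega(R)>0$ by \eqref{atR}. If $\omega$ is negative somewhere, there are therefore $0<r_1<r_2<R$ with $\omega<0$ on $(r_1,r_2)$ and $\omega(r_1)=\omega(r_2)=0$. In particular $\omega'(r_1)\leq0\leq\omega'(r_2)$. Differentiating \eqref{riccati} and using $rf'=(1-\sigma)f$ gives
\[
r\omega'=2r^2\left(1-(2-\sigma)f^2\right)-2(1-\sigma)\omega.
\]
So $(2-\sigma)f^2$ is at least $1$ at $r_1$ and at most $1$ at $r_2$. But $2-\sigma$ and $f$ are both positive and strictly increasing on $[r_1,r_2]$, a contradiction.

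\step{Step 2.} We show that $\zeta:=4\sigma-\frac23\sigma^2-r^2\leq0$.

\step{Proof of Step 2.} By \eqref{riccati}, $\omega\leq r^2-2\sigma+\sigma^2=2\sigma+\frac13\sigma^2-\zeta$. Hence
\begin{align*}
r\zeta'=\left(4-\tfrac43\sigma\right)\omega-2r^2
&\leq\left(4-\tfrac43\sigma\right)\left(2\sigma+\tfrac13\sigma^2-\zeta\right)-8\sigma+\tfrac43\sigma^2+2\zeta\\
&=-\tfrac49\sigma^3-\left(2-\tfrac43\sigma\right)\zeta.
\end{align*}
So $\zeta$ is decreasing wherever it is positive. As $\zeta\to0$ when $r\to0$, it is never positive.
\end{proof}

\begin{lemma}\label{Lfamily}
There is no profile of radius $R\leq j$, and there is exactly one profile $f_R$ of each radius $R>j$. Every $M>0$ is the height of some profile. As $R\to\infty$, $f_R$ converges locally uniformly to a nondecreasing solution $F$ of \eqref{ode} on $(0,\infty)$ with $F(0)=0$ and $F(\infty)=1$.
\end{lemma}

\begin{proof}
By \eqref{intform}, $f=r\beta$ is a $C^2$ solution of \eqref{ode} with $f(0)=0$ and $f'(0)=b$ if and only if $\beta$ is a continuous solution of
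\begin{equation}\label{volterra}
\beta(r)=b-\frac12\int_0^rt\left(1-\frac{t^2}{r^2}\right)\left(1-t^2\beta(t)^2\right)\beta(t)\,dt.
\end{equation}
This is a Volterra equation with locally bounded kernel. By contraction and Gronwall's inequality it has a unique maximal solution, which continues for as long as it stays bounded and depends continuously on $b$ on compact intervals. By \eqref{intform} the dependence is continuous in $C^1$. Denote the corresponding solution of \eqref{ode} by $f^b$.

\step{Step 1.} There is at most one profile of radius $R$, and there is none if $R\leq j$.

\step{Proof of Step 1.} Let $f$, $\tilde f$ be distinct profiles of radius $R$. We may assume $f'(0)>\tilde f'(0)$. By \eqref{ode},
\[
\big(r(f'\tilde f-f\tilde f')\big)'=rf\tilde f(f^2-\tilde f^2).
\]
So $f/\tilde f$ starts above $1$ and increases for as long as it exceeds $1$. Thus $f>\tilde f$ on $(0,R]$, and $f'\tilde f-f\tilde f'>0$ at $R$. This contradicts $f'(R)=\tilde f'(R)=0$. Similarly $\big(r(f'J_1-fJ_1')\big)'=rf^3J_1$. If $R\leq j$, integration gives $-Rf(R)J_1'(R)>0$, which is false.

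\step{Proof of Lemma completed.} Let $S$ be the set of $b>0$ for which $(f^b)'$ has a zero. For $b\in S$ let $R(b)$ be the first zero, so that $f^b$ is a profile of radius $R(b)$, and let $M(b)$ be its height. The zero is simple by Lemma \ref{Lprofile}. Hence $S$ is open and $R(b)$, $M(b)$ are continuous on $S$. Dividing \eqref{volterra} by $b$, we see that $f^b/b\to2J_1$ in $C^1$ on compact intervals as $b\to0$. So $S$ contains all small $b>0$, and
\[
R(b)\to j,\qquad M(b)\to0\qquad\text{as }b\to0.
\]
For $b\in S$ we have $R(b)>j>1$, and $\sigma\leq\frac3{10}r^2$ by \eqref{r2}. Integrating $\beta'/\beta=-\sigma/r$ gives
\begin{equation}\label{f1}
1>f^b(1)\geq be^{-3/20}.
\end{equation}
Thus $S$ is bounded, and it has a component $(0,b_*)$ with $b_*\notin S$.

We claim that $R(b)\to\infty$ as $b\uparrow b_*$. If not, there are $b_n\uparrow b_*$ with $R(b_n)\to\bar R<\infty$. We have $0\leq f^{b_n}(r)\leq b_*r$ on $[0,R(b_n)]$, so $f^{b_*}$ obeys the same bounds wherever it is defined in $[0,\bar R)$. It therefore extends beyond $\bar R$, and $(f^{b_*})'(\bar R)=0$ by continuous dependence. This contradicts $b_*\notin S$ and proves the claim.

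By \eqref{f1}, $M(b)\geq(R(b)-1)be^{-3/20}\to\infty$ as well. So on $(0,b_*)$ the function $R(b)$ takes every value in $(j,\infty)$ and $M(b)$ takes every value in $(0,\infty)$. Since $R(b)$ is bounded on $(0,b']$ for each $b'<b_*$, we have $f_R'(0)\to b_*$ as $R\to\infty$. As before, $F:=f^{b_*}$ is defined on $[0,\infty)$ and is the locally uniform limit of $f_R$. It is nondecreasing, and $0\leq1-F^2\leq4/r^2$ by \eqref{N}.
\end{proof}

In the next three lemmas $f$ is a fixed profile of radius $R$. Define
\begin{equation}\label{defs}
\begin{gathered}
H:=\beta^2-\alpha^2+W(f^2),\qquad\lambda:=H(R),\\
p:=\frac{H-\lambda}{2\beta},\qquad\mu:=\alpha-p,\qquad g:=2(\beta-p).
\end{gathered}
\end{equation}
These functions are continuous on $[0,R]$ and smooth on $(0,R]$, and $p(R)=\mu(R)=0$.

\begin{lemma}\label{Lp}
We have
\begin{equation}\label{poho}
\lambda=\frac1{\pi R^2}\int_{B_R(0)}W(|DU|^2)\,dx<\frac12,\qquad
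2\pi\int_0^Rgf\,dr=\int_{B_R(0)}|D^2U|^2dx.
\end{equation}
On $(0,R]$ we have
\begin{equation}\label{pprime}
fp'=(\beta+\mu)(\alpha-\beta)
\end{equation}
and
\begin{equation}\label{pbounds}
\frac\alpha5\leq p\leq\frac{\alpha+\beta}2.
\end{equation}
In particular $p\geq0$ and $g\geq\beta-\alpha>0$ on $(0,R]$.
\end{lemma}

\begin{proof}
From \eqref{ab},
\begin{equation}\label{Hprime}
H'=\frac2r(\alpha^2-\beta^2)=2(\alpha+\beta)\beta'=(2-\sigma)(\beta^2)'.
\end{equation}
Hence $(r^2H)'=2rW(f^2)$, which is Pohozaev's identity. Integrating it and recalling $0<f<1$ gives the first part of \eqref{poho}. The second part then follows from
\[
gf=2r\beta^2-r(H-\lambda)=r(\alpha^2+\beta^2)-r\left(W(f^2)-\lambda\right).
\]
By \eqref{Hprime} we have $(\beta p)'=(\alpha+\beta)\beta'$, that is $\beta p'=(\beta+\mu)\beta'$. Multiplying by $r$ gives \eqref{pprime}.

Again by \eqref{Hprime}, $2\beta p=\int_r^R(2-\sigma)(-\beta^2)'\,dt$. Since $\beta$ is decreasing and $\sigma(r)\leq\sigma\leq1$ on $[r,R]$,
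\begin{equation}\label{twosided}
\beta^2-\beta(R)^2\leq2\beta p\leq(2-\sigma)\beta^2=(\alpha+\beta)\beta.
\end{equation}
This proves the upper bound in \eqref{pbounds}. By \eqref{riccati} and \eqref{N} we have $r\sigma'\leq\sigma(2+\sigma)$, so $(2+\sigma)\beta$ is nonincreasing by \eqref{ab}. As $\sigma(R)=1$, this gives $3\beta(R)\leq(2+\sigma)\beta$. By \eqref{twosided},
\[
\frac p\beta\geq\frac12\left(1-\frac{(2+\sigma)^2}9\right)=\frac{(1-\sigma)(5+\sigma)}{18}\geq\frac{1-\sigma}5=\frac\alpha{5\beta}.\qedhere
\]
\end{proof}

\begin{lemma}\label{Lk}
On $(0,R]$,
\begin{equation}\label{k}
k:=\tfrac12-\lambda-\left(\alpha-\tfrac32\mu\right)^2-\left(\beta-\tfrac12\mu\right)^2\geq\frac{(\beta-\alpha)^2}{24}>0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{defs},
\begin{equation}\label{Wl}
W(f^2)-\lambda=2\beta p+\alpha^2-\beta^2.
\end{equation}
Also $\frac12-W(f^2)=f^2(1-\frac12f^2)$. Substituting $\mu=\alpha-p$ and expanding,
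\[
k=f^2\left(1-\tfrac12f^2\right)-\left[\tfrac52p^2-(2\alpha+\beta)p+2\beta^2-\alpha\beta-\tfrac12\alpha^2\right].
\]
Since $f=r\beta$ and $\alpha=(1-\sigma)\beta$, this reads
\[
\frac k{\beta^2}=r^2\left(1-\tfrac12f^2\right)-\Phi\Big(\frac p\beta\Big),\qquad
\Phi(q):=\tfrac52q^2-(3-2\sigma)q+\tfrac12+2\sigma-\tfrac12\sigma^2.
\]
By \eqref{pbounds}, $p/\beta$ lies between $\frac{1-\sigma}5$ and $1-\frac\sigma2$. The function $\Phi$ is convex, and because $0<\sigma\leq1$,
\[
\Phi\left(\tfrac{1-\sigma}5\right)=\tfrac{14}5\sigma-\tfrac45\sigma^2\leq3\sigma-\tfrac78\sigma^2=\Phi\left(1-\tfrac\sigma2\right).
\]
So $\Phi(p/\beta)\leq3\sigma-\frac78\sigma^2$. On the other hand, by \eqref{r2} and \eqref{N},
\[
r^2\left(1-\tfrac12f^2\right)=\tfrac12r^2+\tfrac12r^2(1-f^2)\geq\left(2\sigma-\tfrac13\sigma^2\right)+\left(\sigma-\tfrac12\sigma^2\right)=3\sigma-\tfrac56\sigma^2.
\]
Hence $k\geq(\frac78-\frac56)\sigma^2\beta^2=\frac1{24}(\beta-\alpha)^2$.
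\end{proof}

For $r\in(0,R]$ and $y\geq0$ define
\begin{equation}\label{psi}
\psi(r,y):=2p(r)+\mu(r)\left(\frac y{f(r)^2}-1\right),
\end{equation}
and let $\psi_r$, $\psi_y$ be its partial derivatives. Note that $\psi(R,\cdot)=0$. We write $Y_+=\max\{Y,0\}$.

\begin{lemma}\label{Lpoint}
For all $r\in(0,R]$, $y\geq0$ and $X,Y,Z\in\R$, the quantity
\[
Q:=X^2+Y^2+2Z^2+W(y)-\lambda-\left[\frac{y\psi_r}f+(\psi+2y\psi_y)X+\psi Y\right]-gY_+
\]
is nonnegative. It vanishes only if $y=f^2$, $X=\alpha$, $Y=\beta$ and $Z=0$.
\end{lemma}

\begin{proof}
Put $z=y/f^2-1$, so that $z\geq-1$. Then
\begin{equation}\label{coeff}
\psi=2p+\mu z,\qquad\psi+2y\psi_y=2\alpha+3\mu z,\qquad\psi+g=2\beta+\mu z.
\end{equation}

\step{Step 1.} We show that
\begin{equation}\label{identity}
W(y)-\lambda-\frac{y\psi_r}f-\left(\alpha+\tfrac32\mu z\right)^2-\left(\beta+\tfrac12\mu z\right)^2=kz^2.
\end{equation}

\step{Proof of Step 1.} We have
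\begin{align*}
W(y)&=W(f^2)-(1-f^2)f^2z+\tfrac12f^4z^2,\\
\frac{y\psi_r}f&=(1+z)\left(2fp'+f\mu'z-2\alpha\mu(1+z)\right).
\end{align*}
So the left hand side of \eqref{identity} is a polynomial in $z$ of degree at most two. By \eqref{Wl} and \eqref{pprime}, its constant term is
\[
2\beta p-2\beta^2+2\alpha\mu-2fp'=2\left[(\beta+\mu)(\alpha-\beta)-fp'\right]=0.
\]
By \eqref{pprime} and \eqref{ab},
\[
2fp'+f\mu'=fp'+f\alpha'=\mu(\alpha-\beta)-(1-f^2)f^2.
\]
So the coefficient of $z$ is
\[
-(1-f^2)f^2-(2fp'+f\mu')+4\alpha\mu-3\alpha\mu-\beta\mu=0.
\]
The polynomial is thus a multiple of $z^2$. Its value at $z=-1$, where $y=0$, is $k$.

\step{Proof of Lemma completed.} If $Y\geq0$, then by \eqref{coeff} and \eqref{identity}
\[
Q=\left(X-\alpha-\tfrac32\mu z\right)^2+\left(Y-\beta-\tfrac12\mu z\right)^2+2Z^2+kz^2,
\]
and both assertions follow from $k>0$. If $Y<0$, then in the same way
\[
Q=\left(X-\alpha-\tfrac32\mu z\right)^2+\left(Y-p-\tfrac12\mu z\right)^2+2Z^2+P,
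\]
where
\[
P:=kz^2+\left(\beta+\tfrac12\mu z\right)^2-\left(p+\tfrac12\mu z\right)^2=kz^2+(\beta-p)(\beta+p+\mu z).
\]
It remains to show that $P>0$. Let $\gamma=\beta-\alpha\in(0,\beta]$, and recall that $0\leq p<\beta$.

If $\mu\geq0$, then $z\geq-1$ gives $\beta+p+\mu z\geq\gamma+2p>0$, so $P>0$.

If $\mu<0$, then $|\mu|\leq\gamma/2$ by \eqref{pbounds}, and $\beta-p=\gamma-|\mu|$. So $(\beta-p)|\mu|\leq\gamma^2/4$ and $(\beta-p)\mu^2\leq\gamma^3/8$. Minimizing over $z\in\R$ and using $4k\geq\gamma^2/6$, we get
\[
P\geq(\beta-p)\left(\beta+p-\frac{(\beta-p)\mu^2}{4k}\right)\geq(\beta-p)\left(\beta+p-\tfrac34\gamma\right)>0.\qedhere
\]
\end{proof}

From now on $\Omega$ is a bounded, connected Lipschitz domain. For $v\in W^{2,2}(\Omega)$ we use the following standard facts: $Dv\in L^q(\Omega)$ for all $q<\infty$, $Dv=0$ a.e.\ on each level set of $v$, and $D^2v=0$ a.e.\ on $\{Dv=0\}$. Let $\tau$ be the rotation of $Dv/|Dv|$ by $\frac\pi2$ where $Dv\neq0$, and let $\tau=(0,1)$ elsewhere. Set
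\[
Y_v:=-(D^2v\,\tau)\cdot\tau.
\]

\begin{lemma}\label{Lcurv}
Let $v\in\AAA(\Omega)$ with $M:=\max v>0$, and let $h\geq0$ be continuous on $[0,M]$. Then
\[
\int_{\{0<v<M\}}h(v)\,(Y_v)_+\,dx\geq2\pi\int_0^Mh(t)\,dt.
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $h$ has compact support in $(0,M)$, and we extend it by zero. Take $v_n\in C^\infty(\overline\Omega)$ with $v_n\to v$ in $W^{2,2}(\Omega)$, hence uniformly, and with $Dv_n\to Dv$ a.e. For large $n$ and every $t$ in the support of $h$, the set $K=\{v_n\geq t\}$ is a nonempty compact subset of $\Omega$.

By Sard's theorem almost every such $t$ is a regular value. Then $\partial K=\{v_n=t\}$ is a finite union of smooth closed curves, with outer normal $-Dv_n/|Dv_n|$ and curvature $\kappa=Y_{v_n}/|Dv_n|$. Each $e\in S^1$ is the outer normal at a point where $x\cdot e$ is maximal on $K$, and $\kappa\geq0$ at that point. So the normal maps $\{\kappa\geq0\}$ onto $S^1$, and $\int_{\partial K}\kappa_+\,dH^1\geq2\pi$. By the co-area formula,
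\[
\int_\Omega h(v_n)(Y_{v_n})_+\,dx=\int_0^Mh(t)\int_{\{v_n=t\}}\kappa_+\,dH^1\,dt\geq2\pi\int_0^Mh(t)\,dt.
\]
If $\tau_n$ is the tangent field of $v_n$, then
\[
|Y_{v_n}-Y_v|\leq|D^2v_n-D^2v|+2|D^2v|\,|\tau_n-\tau|.
\]
We have $\tau_n\to\tau$ a.e.\ on $\{Dv\neq0\}$, and $D^2v=0$ a.e.\ on the complement. So $Y_{v_n}\to Y_v$ in $L^2$ by dominated convergence. Since $h(v_n)\to h(v)$ uniformly, the lemma follows.
\end{proof}

\begin{lemma}\label{Lmain}
Let $v\in\AAA(\Omega)$ with $M:=\max|v|>0$. Let $f$ be a profile of height $M$, with associated $R$, $U$ and $\lambda$. Then
\begin{equation}\label{main}
E(v;\Omega)\geq\int_{B_R(0)}|D^2U|^2dx+\lambda|\Omega|.
\end{equation}
If equality holds, then $\Omega=B_R(x_0)$ and $v=\pm U(\cdot-x_0)$ for some $x_0$.
\end{lemma}

\begin{proof}
Replacing $v$ by $-v$ if necessary, we assume $\max v=M$. Constants $C$ may depend on $v$, $\Omega$ and $f$, but not on the parameter $\delta$ below. Let
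\[
s:=M-|v|,\qquad G:=\{x\in\Omega:0<s(x)<M\}.
\]
The set $G$ is open and $s\in W^{2,2}(G)$. Almost everywhere on $\Omega\setminus G$ we have $Dv=0$ and $D^2v=0$.

Let $\varrho:[0,M]\to[0,R]$ be the inverse of $r\mapsto\int_0^rf$. It is continuous, and smooth on $(0,M]$ with $\varrho'=1/f(\varrho)$. At a point $x\in G$, all functions of $r$ and $y$ are evaluated at
\[
r=\varrho(s(x)),\qquad y=|Ds(x)|^2.
\]
Let $\nu=Ds/|Ds|$ where $Ds\neq0$, and $\nu=(1,0)$ elsewhere. Let
\[
X=(D^2s\,\nu)\cdot\nu,\qquad Y=(D^2s\,\tau)\cdot\tau,\qquad Z=(D^2s\,\nu)\cdot\tau.
\]
Then $|D^2v|^2=X^2+Y^2+2Z^2$ on $G$, and $Y=Y_v$ on $G\cap\{v>0\}$. The vector field $\Sigma:=\psi\,Ds$ satisfies, by the chain rule,
\[
\divv\Sigma=\frac{y\psi_r}f+(\psi+2y\psi_y)X+\psi Y\quad\text{a.e.\ in }G.
\]
So with $Q\geq0$ as in Lemma \ref{Lpoint},
\begin{equation}\label{local}
|D^2v|^2+W(|Dv|^2)-\lambda=Q+gY_++\divv\Sigma\quad\text{a.e.\ in }G.
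\end{equation}

\step{Step 1.} We show that
\begin{equation}\label{LV}
\int_{\{0<s<M/2\}}\frac{|Dv|^4}{s^2}\,dx<\infty.
\end{equation}
This is a local form of an inequality of Lions, Villani \cite{lv}.

\step{Proof of Step 1.} Take $\phi\in C_c^\infty(\Omega)$ with $\phi=1$ on the compact set $\{|v|\geq M/2\}$. For $\delta>0$ let $w$ be either of the functions $M+\delta\pm v$, so that $w\geq\delta$. Integrating by parts,
\begin{align*}
T:=\int_\Omega\phi^4\frac{|Dw|^4}{w^2}\,dx&=\int_\Omega\frac1w\divv\left(\phi^4|Dw|^2Dw\right)dx\\
&\leq C\int_\Omega\frac{\phi^2|Dw|^2}w\left(|D^2v|+|Dv|\right)dx\leq C\,T^{\frac12}.
\end{align*}
So $T\leq C$, and \eqref{LV} follows on letting $\delta\to0$.

\step{Step 2.} We show that
\begin{equation}\label{global}
E(v;\Omega)-\lambda|\Omega|=\int_GQ\,dx+\int_GgY_+\,dx+\left(\tfrac12-\lambda\right)|\Omega\setminus G|.
\end{equation}

\step{Proof of Step 2.} Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $0<\delta<M/4$ let $\chi_\delta(t)=\chi(t/\delta)$. By \eqref{psi} we can write $\psi(\varrho(s),y)=a_1(s)+a_2(s)y$, where $a_1$, $a_2$ are smooth on $(0,M]$ and vanish at $M$. Hence
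\[
A_i(t):=-\operatorname{sgn}(t)\,\chi_\delta(M-|t|)\,a_i(M-|t|),\qquad i=1,2,
\]
define odd $C^1$ functions on $[-M,M]$. The vector field
\[
A_1(v)Dv+A_2(v)|Dv|^2Dv
\]
equals $\chi_\delta(s)\Sigma$ on $G$, and its divergence vanishes a.e.\ on $\Omega\setminus G$. We have $A_i(v)\in W^{1,3}_0(\Omega)$, while $Dv$ and $|Dv|^2Dv$ belong to $W^{1,3/2}(\Omega)$. So the divergence has integral zero over $\Omega$, which means
\[
\int_G\chi_\delta(s)\divv\Sigma\,dx=-\int_G\chi_\delta'(s)\,\psi\,|Dv|^2dx.
\]
Now $s=\int_0^rf\leq rf=f^2/\beta\leq f^2/\beta(R)$, so $|\psi|\leq C(1+|Dv|^2/s)$. Also $\chi_\delta'(s)\leq C/s$, and $\chi_\delta'(s)=0$ for $s\geq2\delta$. Therefore
\[
\left|\int_G\chi_\delta(s)\divv\Sigma\,dx\right|\leq C\int_{\{0<s<2\delta\}}\left(1+\frac{|Dv|^4}{s^2}\right)dx,
\]
which tends to zero with $\delta$ by \eqref{LV}. Multiply \eqref{local} by $\chi_\delta(s)$, integrate over $G$ and let $\delta\to0$. We use monotone convergence for the term with $Q$ and dominated convergence for the others. As the energy density equals $\frac12$ a.e.\ on $\Omega\setminus G$, we obtain \eqref{global}.

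\step{Proof of Lemma completed.} Apply Lemma \ref{Lcurv} with $h(t)=g(\varrho(M-t))$. Together with \eqref{poho} it gives
\begin{equation}\label{curvterm}
\int_{G\cap\{v>0\}}gY_+\,dx\geq2\pi\int_0^Mg(\varrho(t))\,dt=2\pi\int_0^Rgf\,dr=\int_{B_R(0)}|D^2U|^2dx.
\end{equation}
Since $Q\geq0$, $g>0$ and $\lambda<\frac12$, inequality \eqref{main} follows from \eqref{global} and \eqref{curvterm}.

Suppose equality holds. Then $|\Omega\setminus G|=0$, $Q=0$ a.e., and $gY_+=0$ a.e.\ on $\{v<0\}$. By Lemma \ref{Lpoint},
\begin{equation}\label{rigid}
|Ds|=f,\qquad X=\alpha,\qquad Y=\beta,\qquad Z=0\qquad\text{a.e.\ in }\Omega.
\end{equation}
In particular $gY_+>0$ a.e., so the open set $\{v<0\}$ is empty and $s=M-v\in W^{2,2}(\Omega)$.

Let $\Theta=\frac12\varrho^2$. By \eqref{ab} we have $\Theta'=1/\beta$ and $\Theta''=\sigma/f^2$, evaluated at $\varrho$. By Lemma \ref{Lprofile} both have finite limits at $0$, so $\Theta\in C^2([0,M])$. Hence $\Theta(s)\in W^{2,2}(\Omega)$, and by \eqref{rigid}
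\[
D^2\left(\Theta(s)\right)=\frac{D^2s}\beta+\frac\sigma{f^2}Ds\otimes Ds=\left(\frac\alpha\beta+\sigma\right)\nu\otimes\nu+\tau\otimes\tau=Id\quad\text{a.e.}
\]
As $\Omega$ is connected, $\Theta(s(x))=\frac12|x-x_0|^2+c_0$ for some $x_0\in\R^2$ and $c_0\in\R$. This function attains its minimum value $0$ at a point of $\Omega$, namely where $v=M$. So that point is $x_0$, and $c_0=0$. Thus $\varrho(s(x))=|x-x_0|$, that is $v=U(\cdot-x_0)$. Finally $s\leq M$ in $\Omega$ and $s=M$ on $\partial\Omega$. So the open set $\Omega$ lies in $B_R(x_0)$ and has its boundary in $\partial B_R(x_0)$, which forces $\Omega=B_R(x_0)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T2} and \ref{T3} completed]
Let $|\Omega|=\pi$ and $\ell=\sqrt2/\ep$. For $u\in\AAA(\Omega)$ put $v(x)=\ell u(x/\ell)$. Then $v\in\AAA(\ell\Omega)$ and
\[
I_\ep(u)=\ep E(v;\ell\Omega).
\]
The condition $\ep<\ep_*$ means $\ell>j$. In that case $u_\ep$ corresponds to $U_\ell(x):=\int_{|x|}^\ell f_\ell$. Let $E_0$ be the minimum of $E(\cdot\,;B_\ell(0))$ over $\AAA(B_\ell(0))$. It is attained, by the direct method and the compactness of the embedding $W^{2,2}\subset W^{1,4}$.

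Suppose first that $v\neq0$. By Lemma \ref{Lfamily} there is a profile of height $\max|v|$; let $R$, $U$, $\lambda$ be associated with it. The function $V(x)=\frac\ell RU(\frac R\ell x)$ belongs to $\AAA(B_\ell(0))$. By Lemma \ref{Lmain} and \eqref{poho},
\[
E(v;\ell\Omega)\geq\int_{B_R(0)}|D^2U|^2dx+\lambda\pi\ell^2=E(V;B_\ell(0))\geq E_0.
\]
If $E(v;\ell\Omega)=E_0$, then equality holds in Lemma \ref{Lmain}, so $\ell\Omega$ is a ball of radius $R$. Comparing areas gives $R=\ell$. By Lemma \ref{Lfamily} it follows that $\ell>j$ and that $v$ is a translate of $\pm U_\ell$.

Suppose next that $v=0$. Then $E(v;\ell\Omega)=\frac12\pi\ell^2=E(0;B_\ell(0))\geq E_0$. The inequality is strict if $\ell>j$. To see this let $w(x)=J_0(j|x|/\ell)-J_0(j)$. Bessel's equation for $J_1=-J_0'$ and the condition $J_1'(j)=0$ give $\int|D^2w|^2=(j/\ell)^2\int|Dw|^2$ on $B_\ell(0)$. Hence for small $t\neq0$
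\[
E(tw;B_\ell(0))=\tfrac12\pi\ell^2-t^2\left(1-\frac{j^2}{\ell^2}\right)\int_{B_\ell(0)}|Dw|^2dx+O(t^4)<\tfrac12\pi\ell^2.
\]

Take $\Omega=B_1(0)$, and recall that a minimizer exists and that $E$ is even. The two cases show that the only minimizer is $0$ if $\ell\leq j$, and that the minimizers are exactly $\pm U_\ell$ if $\ell>j$. This is the first assertion of Theorem \ref{T2}, and it gives $\ep E_0=I_\ep(u_\ep)$. The same two cases for general $\Omega$ now prove Theorem \ref{T3}.

It remains to prove the estimates. If $\ep<\ep_*$, then $|Du_\ep(x)+\frac x{|x|}|=1-f_\ell(\ell|x|)$, and by \eqref{N}
\begin{equation}\label{dom}
0<1-f_\ell(r)\leq1-f_\ell(r)^2\leq\min\{1,4r^{-2}\}\qquad\text{for }0<r\leq\ell.
\end{equation}
This is \eqref{pointwise}. If $\ep\geq\ep_*$, then $2\ep^2\geq4/j^2>1$ and both sides of \eqref{pointwise} equal $1$. In either case
\[
\int_{B_1(0)}\left|Du_\ep+\frac x{|x|}\right|^2dx\leq2\pi\ep^2+2\pi\int_{\sqrt2\ep}^\infty\frac{4\ep^4}{t^3}\,dt=4\pi\ep^2,
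\]
which is \eqref{rate}. Finally, for $\ep<\ep_*$ a change of variables gives
\[
\ep^{-2}\int_{B_1(0)}\left|Du_\ep+\frac x{|x|}\right|^2dx=\pi\int_0^\ell(1-f_\ell(r))^2\,r\,dr.
\]
By Lemma \ref{Lfamily}, \eqref{dom} and dominated convergence, this tends to $\pi\int_0^\infty(1-F)^2r\,dr$ as $\ep\to0$. The limit is positive because $F$ is continuous and $F(0)=0$. This proves \eqref{limit}.
\end{proof}

\end{document}
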